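# Certified equilibration times from nested fraction approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibration time $\tau$ of an autocorrelation function $C(t)$ can be estimated by keeping $R$ Lanczos coefficients and continuing them as a constant. We bound the error of this approximation uniformly in time. The bound is explicit, and its leading term is the square root of the product of two quantities: a relaxation time of the approximation and a mean-square roughness of the discarded coefficients. This term is optimal up to a constant factor. We obtain from it an interval that contains $\tau$. Under a smoothness condition whose constant cannot be improved, we prove that $C(t)$ decays and that, for a generic threshold, the interval shrinks exponentially in $R$. The condition admits irregular coefficients and cases in which the area measure used so far to judge convergence diverges.

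## I. Introduction

When can a finite calculation guarantee that a many-body system has equilibrated for good? General bounds on equilibration times concern time averages [1–3], which do not exclude a late revival. Simulations of a finite part of the system can be given error bounds [4], but these are useful only over a limited time.

Bartsch et al. [5] proposed a practical estimate based on the Lanczos coefficients $b_n$ of an autocorrelation function $C(t)$. They set $b_n=b_R$ for $n\ge R$ and read off the equilibration time from the resulting function $C^R(t)$. The quality of the estimate is judged by the area under $C^R$, which converges as $1/R$ for linearly growing coefficients. Numerically this gives the right order of magnitude. It gives no bound, and the area test is unavailable when the area diverges.

Later work has sharpened the picture. Wang, Füllgraf and Gemmer [6] and Füllgraf et al. [7] gave numerical and heuristic evidence that smoothly growing coefficients lead to equilibration and to accurate approximations. Pinna, Lunt and von Keyserlingk [8] bounded the error of terminated continued fractions at complex frequencies and, assuming convergence, at zero frequency. They found that even–odd staggering can make convergence logarithmically slow. Lunt et al. [9] proved the large-$n$ form of the memory kernels from regularity assumptions on the spectral function. In the theory of Jacobi matrices, approximate spectral densities are known to converge locally under conditions of bounded-variation type [10–12]. To our knowledge, none of these works gives an explicit error bound for $C(t)$ at all times, or an upper bound on the last time at which $|C(t)|$ exceeds a threshold.

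Here we obtain both. Theorem 1 bounds $\sup_t|C(t)-C^R(t)|$ at finite $R$. Theorem 2 gives a sharp smoothness criterion for equilibration and shows that the resulting bounds on $\tau$ converge exponentially. It applies, for instance, to every sequence

$$b_n=\alpha n+\alpha_0+\beta_n,\qquad \limsup_{n\to\infty}|\beta_n|\ln n<\alpha/2,$$

however irregular $\beta_n$ is. The conclusion fails if $1/2$ is replaced by a larger number. Both theorems need a hypothesis on the uncomputed coefficients, and we show that some such hypothesis is unavoidable.

The main tool is a sum rule. The use of sum rules for square-summable perturbations is due to Deift and Killip [13] and Killip and Simon [14]. Localizing them in frequency through estimates in the complex plane goes back to Killip [15] and was applied to slowly varying bounded Jacobi matrices by Denisov [16]. We derive a weighted version with explicit constants for unbounded coefficients.

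Sections II and III set up the recursion method and the Mori formulation. The error bound is proved in Sec. IV and applied to the equilibration time in Sec. V. Section VI treats solvable examples, which also establish the optimality statements.

## II. Recursion method and Lanczos coefficients

Let $O$ be a normalized observable of an infinite system. In the Krylov basis its autocorrelation function is $C(t)=x_0(t)$, where

$$\dot x_n=b_nx_{n-1}-b_{n+1}x_{n+1},\qquad \vec x(0)=(1,0,0,\dots),\tag{1}$$

with $b_0=0$ and $b_n>0$ for $n\geq1$. We write this as $\dot{\vec x}=L\vec x$. Equivalently, $C(t)=\int e^{i\omega t}d\mu(\omega)$ for an even probability measure $\mu$ with second moment $b_1^2$.

We assume throughout that $\sum_n1/b_n=\infty$, which includes the growth laws of the operator growth hypothesis [17]. By Carleman's criterion, $L$ then generates a unique unitary evolution and $\mu$ is determined by its moments.

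The approximation $C^R$ is defined by replacing $b_n$ with $b_R$ for $n\ge R$ [5,18]. Its measure $\mu_R$ shares the moments of $\mu$ up to order $2R$. Hence $\mu_R\to\mu$ weakly, and $C^R(t)\to C(t)$ at each fixed $t$. As in Ref. [5], the equilibration time for a threshold $0<g<1$ is

$$\tau=\sup\{t\ge0:|C(t)|>g\},\tag{2}$$

and $\tau_a$ is the same quantity for $C^R$. Convergence at fixed $t$ gives no upper bound on $\tau$.

We will need one perturbation formula. Let $L=L_0+V$, where both terms have the form (1) with real coefficients and $V$ is bounded. Put $\vec y(t)=e^{L_0t}\vec x(0)$, so that $y_n(-t)=(-1)^ny_n(t)$. Two applications of Duhamel's formula, together with unitarity, give

$$C(t)=y_0(t)+\int_0^t\vec y(t'-t)\cdot V\vec y(t')\,dt'+\mathcal R(t),\tag{3}$$

$$|\mathcal R(t)|\le\int_0^tdt'\int_0^{t-t'}dt''\,\|V\vec y(t')\|\,\|V\vec y(t'')\|.\tag{4}$$

## III. Mori formulation and hyperbolic distance

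The Laplace transforms of the Mori kernels obey $\tilde C_{n-1}=1/(s+b_n^2\tilde C_n)$ [19]. With $\sigma=s/2$ and $Y_n=\sigma+b_n^2\tilde C_n$, this becomes

$$\tilde C_0=\frac1{\sigma+Y_1},\qquad Y_n=M_n(Y_{n+1}),\qquad M_n(Y)=\sigma+\frac{b_n^2}{\sigma+Y}.\tag{5}$$

The approximation $C^N$ is obtained by starting the recursion from $Y_N=v_N$, where $v_n=\sqrt{b_n^2+\sigma^2}$ is a fixed point of $M_n$.

On the right half plane, let $d$ be the hyperbolic distance, with line element $|dY|/\operatorname{Re}Y$. Define

$$D(Y,h)=\left|\frac{Y-h}{Y+\bar h}\right|=\tanh\frac d2,\qquad E(Y,h)=\ln\frac{|Y+\bar h|^2}{4\operatorname{Re}Y\operatorname{Re}h}=-\ln(1-D^2).\tag{6}$$

Both $d$ and $D$ are metrics, and

$$D^2\le E\le d^2/4,\qquad |\ln(\operatorname{Re}Y/\operatorname{Re}h)|\le d.\tag{7}$$

If $|\arg Y|,|\arg h|\le\phi<\pi/2$, a straight path in $\ln Y$ gives

$$d(Y,h)\le|\ln(Y/h)|/\cos\phi.\tag{8}$$

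Now suppose that $b_n\ge\Omega>0$ for $n\ge R$. We compare $C^R$ with $C^N$ for $N>R$, and from here on $Y_n$ refers to $C^N$. On the closed half disc $|s|\le\Omega$, $\operatorname{Re}s\ge0$, each $M_n$ maps the right half plane into itself. All $Y_n$ are therefore analytic there and have positive real part. In particular, $\mu_N$ has the continuous positive density $\rho_N(\omega)=\pi^{-1}\operatorname{Re}\tilde C^N(i\omega)$ on $[-\Omega,\Omega]$. The same holds for $\mu_R$.

For $s=i\omega$ the maps in Eq. (5) are hyperbolic isometries. The distance between $\tilde C^N(i\omega)$ and $\tilde C^R(i\omega)$ thus equals $d_*=d(Y_R,v_R)$. With $D_*=\tanh(d_*/2)$, Eq. (7) gives

$$|\rho_N-\rho_R|\le D_*(\rho_N+\rho_R).$$

Chebyshev's inequality controls the frequencies outside the window, so the total variation norm satisfies

$$\|\mu_N-\mu_R\|\le\int_{-\Omega}^{\Omega}D_*(\rho_N+\rho_R)\,d\omega+\frac{2b_1^2}{\Omega^2}.\tag{9}$$

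We can also eliminate the unknown $\rho_N$. Both measures have unit mass, so $\|\mu_N-\mu_R\|$ is twice the mass of $(\mu_R-\mu_N)_+$. This positive part is at most $\mu_R$ everywhere and at most $2D_*\mu_R$ in the window. Split it with the weights $1-w$ and $w=\max(0,1-\omega^2/\Omega^2)$. Since $1-w\le\omega^2/\Omega^2$,

$$\|\mu_N-\mu_R\|\le4\int wD_*\rho_R\,d\omega+\frac{2b_1^2}{\Omega^2}.\tag{10}$$

Finally, $C^N(t)\to C(t)$ implies $\sup_t|C(t)-C^R(t)|\le\limsup_N\|\mu_N-\mu_R\|$. It remains to bound $D_*$.

## IV. Accuracy of the approximation

### A. Error bound for all times

Define the growth rate and the roughness of the coefficients by

$$\delta_n=\ln\frac{b_{n+1}}{b_n},\qquad r_n=|\delta_{n+1}-\delta_n|+\delta_n^2.\tag{11}$$

The first term of $r_n$ measures the deviation of $b_nb_{n+2}/b_{n+1}^2$ from one, the notion of smoothness used in Refs. [7,20]. We further introduce a rate and a time,

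$$\Gamma_R=\sum_{n\ge R}b_nr_n^2,\qquad T_R=\pi\int_{-\Omega}^{\Omega}\rho_R^2\,d\omega.\tag{12}$$

The time $T_R$ is computed from $b_1,\dots,b_R$. By Plancherel's theorem it is at most $\int_0^\infty C^R(t)^2dt$, the equilibration time of Ref. [6] evaluated for $C^R$.

**Theorem 1.** *Suppose that $b_n\ge\Omega>0$ and $|\delta_n|\le1/5$ for all $n\ge R$. Then $|C(t)-C^R(t)|\le\varepsilon_R$ for all $t$, where*

$$\varepsilon_R=17\sqrt{T_R\Gamma_R}+3|\delta_R|+\frac{2b_1^2}{\Omega^2}.\tag{13}$$

*If in addition $\delta_R\ge\delta_{R+1}\ge\dots\ge0$, one may instead take*

$$\varepsilon_R=\delta_R\left(1+\frac{6b_1}{5b_R}\right)+\frac{2b_1^2}{b_R^2}.\tag{14}$$

The coefficients $b_1,\dots,b_{R-1}$ are arbitrary, so slow decay and slowly damped oscillations are included. No regularity of $\mu$ is assumed. The bound (14) needs only qualitative knowledge of the tail, namely that it is nondecreasing and log-concave. The rest of this section proves the theorem.

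### B. Approximate memory kernels

We first construct an approximate solution of Eq. (5) that takes the local growth of $b_n$ into account. Let $v(u)=\sqrt{e^{2u}+\sigma^2}$ and $z(u)=\sigma/v(u)$, and set

$$a=\frac12\ln\frac{v(u+\delta)}{v(u)},\qquad \sinh p=z(u)\sinh a,\qquad f(u,\delta)=p-a,\tag{15}$$

with principal branches. An index $n$ denotes evaluation at $(u,\delta)=(\ln b_n,\delta_n)$. Define

$$h_n=v_ne^{f_n}=v_ne^{p_n-a_n},\qquad k_{n+1}=v_{n+1}e^{f_n}=v_ne^{p_n+a_n}.\tag{16}$$

Then

$$(h_n-\sigma)(k_{n+1}+\sigma)=v_n^2e^{p_n}(e^{p_n}-2\sinh p_n)-\sigma^2=b_n^2,$$

so $M_n(k_{n+1})=h_n$ exactly. The only defect is the mismatch between $k_{n+1}$ and $h_{n+1}$. At $s=0$, terminating the fraction with $h_n$ reproduces the area estimate of Joslin and Gray [20].

For any function of $s$ we write $h^*(s)=h(-s)$. The functions $v$ and $a$ are even in $s$, and $p$ is odd. On the imaginary axis $h_n^*=\bar h_n$ and $k_n^*=\bar k_n$.

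**Lemma 1.** *For $|s|\le\Omega$ and $n\ge R$,*

$$\begin{gathered}|f_n|\le1.06\,|\delta_n|,\qquad|f_{n+1}-f_n|\le\tfrac54r_n,\qquad|\arg h_n|,\ |\arg k_{n+1}|\le\tfrac14,\\ 0.7\le|h_n|/b_n\le1.4,\qquad|\ln(\bar h_n/h_n^*)|\le0.36.\end{gathered}\tag{17}$$

*Proof.* We work on the convex set $u\ge\ln\Omega$, $u+\delta\ge\ln\Omega$, $|\delta|\le1/5$. There $|\sigma^2e^{-2u}|\le1/4$, so that

$$|z|^2\le\tfrac13,\qquad \tfrac34\le|v|^2e^{-2u}\le\tfrac54,\qquad|\arg v|\le\tfrac12\arcsin\tfrac14.$$

Differentiation gives $\partial_u\ln v=1-z^2$ and $\partial_uz=-z(1-z^2)$. Thus $a=\frac12\int_u^{u+\delta}(1-z^2)\,du'$, and

$$|a|\le\tfrac23|\delta|,\quad|\operatorname{Im}a|\le\tfrac1{30},\quad|\partial_\delta a|\le\tfrac23,\quad|\partial_ua|\le\tfrac49|\delta|,\quad|\partial_uz|\le0.77.$$

It follows that $|\sinh p|\le0.0773$, $|p|\le0.078$ and $|\cosh p|\ge0.997$. For either partial derivative,

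$$\partial f=\left(\frac{z\cosh a}{\cosh p}-1\right)\partial a+\frac{\sinh a}{\cosh p}\,\partial z,$$

and hence $|\partial f|\le1.585|\partial a|+1.01|a||\partial z|$. This yields $|\partial_\delta f|\le1.06$ and $|\partial_uf|\le\frac54|\delta|$.

The first claim follows from $f(u,0)=0$. For the second, integrate along the segment from $(\ln b_n,\delta_n)$ to $(\ln b_{n+1},\delta_{n+1})$:

$$|f_{n+1}-f_n|\le1.06|\delta_{n+1}-\delta_n|+\tfrac54|\delta_n|\left(|\delta_n|+\tfrac12|\delta_{n+1}-\delta_n|\right)\le\tfrac54r_n.$$

The remaining claims follow from $|f|\le0.212$, $|\operatorname{Im}(\ln v\pm a)|\le0.16$, $|p|\le0.078$, and the identity $\ln(\bar h/h^*)=2\operatorname{Re}p-2i\operatorname{Im}(\ln v-a)$. ∎

Combining Lemma 1 with Eq. (8), we have

$$d(h_n,v_n)\le\tfrac43|\delta_n|,\qquad d(h_{n+1},k_{n+1})\le\tfrac43r_n.\tag{18}$$

### C. Log-concave coefficients

On the imaginary axis $d(Y_n,h_n)=d(Y_{n+1},k_{n+1})$. The triangle inequality therefore gives

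$$d_*\le d(v_R,h_R)+\sum_{n=R}^{N-1}d(h_{n+1},k_{n+1})+d(h_N,v_N).\tag{19}$$

For a log-concave tail this sum telescopes, much as in the Kusmin–Landau estimate of exponential sums.

*Proof of Eq. (14).* Take $\Omega=b_R$ and, by symmetry, $0\le\omega\le b_R$. Then $z=i\zeta$, where $\zeta\ge0$ decreases with $u$. Moreover $f_n=-a_n+i\psi_n$, with

$$a_n=\frac12\int_{\ln b_n}^{\ln b_n+\delta_n}(1+\zeta^2)\,du,\qquad\sin\psi_n=\zeta_n\sinh a_n.$$

Both $a_n$ and $\psi_n$ are nonnegative and nonincreasing in $n$. Since $v_n$ is real, Eqs. (8) and (19) give $d_*\le2(a_R+\psi_R)/\cos\psi_R$.

Put $\nu=\omega/b_R$. Then $\zeta_R^2\le\nu^2/3$, and therefore

$$2a_R\le\delta_R(1+\nu^2/3),\qquad\psi_R\le0.59\,\nu a_R,\qquad1/\cos\psi_R\le1+0.004\,\nu^2.$$

The product $(1+\nu^2/3)(1+0.59\nu)(1+0.004\nu^2)$ is convex on $[0,1]$. It equals $1$ at $\nu=0$ and is below $2.2$ at $\nu=1$. Hence $d_*\le\delta_R(1+6\nu/5)$. Insert $D_*\le d_*/2$ into Eq. (9) and use that the mean of $|\omega|$ is at most $b_1$ for both measures. ∎

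### D. Sum rule for rough coefficients

For irregular or staggered coefficients the sum in Eq. (19) can diverge. We replace it by an estimate that is quadratic in the defects. The first step is that $M_n$ is a contraction away from the imaginary axis.

**Lemma 2.** *Let $|s|\le\Omega$, $\operatorname{Re}s>0$, $n\geq R$ and $\gamma_n=\operatorname{Re}s/(4b_n)$. For every $Y$ in the right half plane,*

$$D(M_n(Y),h_n)\le(1-\gamma_n)\,D(Y,k_{n+1}).\tag{20}$$

*Proof.* Write $Y'=M_n(Y)=\sigma+W$. From $\operatorname{Re}W=|W|^2\operatorname{Re}(\sigma+Y)/b_n^2$ we get

$$\operatorname{Re}Y'\ge(1+|W|^2/b_n^2)\operatorname{Re}\sigma.$$

The Cauchy–Schwarz inequality gives

$$|Y'+\bar h_n|^2\le(1+|W|^2/b_n^2)\left[b_n^2+(|\sigma|+|h_n|)^2\right].$$

With $m=|h_n|/b_n\in[0.7,1.4]$ it follows that

$$1-D(Y',h_n)^2\ge\frac{2\operatorname{Re}s}{b_n}\,\frac{m\cos(1/4)}{1+(m+1/2)^2}\ge2\gamma_n.$$

Thus the map $(Y-k_{n+1})/(Y+\bar k_{n+1})\mapsto(Y'-h_n)/(Y'+\bar h_n)$ sends the unit disc into the disc of radius $1-\gamma_n$. It is holomorphic and fixes the origin, so the Schwarz lemma gives Eq. (20). ∎

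**Lemma 3.** *If $\Gamma_R<\infty$, then, with $s=i\omega$,*

$$\limsup_{N\to\infty}\int w\,E(Y_R,h_R)\,d\omega\le17\pi\,\Gamma_R.\tag{21}$$

*Proof.* Abbreviate $Y=Y_{n+1}$, $h=h_{n+1}$ and $k=k_{n+1}$, and define

$$X_n=\frac{(Y-h)(h^*-k^*)}{(Y+h^*)(h+k^*)},\qquad\text{so that}\qquad1+X_n=\frac{(Y+k^*)(h+h^*)}{(Y+h^*)(h+k^*)}.$$

Both factors in the denominator have positive real part, so $X_n$ is analytic on the closed half disc. On the imaginary axis, Eq. (6) and the isometry property give

$$E(Y_n,h_n)=E(Y,k)=E(Y,h)+E(h,k)+\ln|1+X_n|^2.\tag{22}$$

There $E(h,k)\le\frac49r_n^2$ and $|X_n|\le D(h,k)\le\frac23r_n$, by Eqs. (7) and (18). We use $\ln|1+X_n|^2\le2\operatorname{Re}X_n+|X_n|^2$ and sum over $R\le n<N$. With $X=\sum_nX_n$, the result is

$$E(Y_R,h_R)\le\tfrac49\delta_N^2+\tfrac89\sum_nr_n^2+2\operatorname{Re}X.\tag{23}$$

Next we estimate $X$ for $\operatorname{Re}s>0$. Lemma 1 gives

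$$\frac{|Y+\bar h|}{|Y+h^*|}\le1+\frac{e^{0.36}-1}{\cos(1/4)}<\frac32,\qquad\frac{|h^*-k^*|}{|h+k^*|}\le\frac{e^{0.424}}{2\cos0.212}\,\frac54r_n\le r_n.$$

In the second ratio the common factor $v_{n+1}$ has been canceled. Writing $D_n=D(Y_n,h_n)$, we obtain $|X_n|\le\frac32r_nD_{n+1}$.

Lemma 2 and Eq. (18) imply $D_n\le(1-\gamma_n)D_{n+1}+\frac23r_n$. By convexity of the square,

$$D_n^2\le(1-\gamma_n)D_{n+1}^2+\frac{4r_n^2}{9\gamma_n}.$$

Let $G=\sum_nr_n^2/\gamma_n\le4\Gamma_R/\operatorname{Re}s$. Summing over $n$ and using $D_N\le\frac23|\delta_N|$ gives $\sum_n\gamma_nD_{n+1}^2\le\frac49(G+\delta_N^2)$. By the Cauchy–Schwarz inequality,

$$|X(s)|\le\sqrt{G(G+\delta_N^2)}\le\frac{4\Gamma_R}{\operatorname{Re}s}+\delta_N^2.\tag{24}$$

Inside the window, $w$ equals the analytic function $1+s^2/\Omega^2$. We may therefore move the integral of $wX$ to the semicircle $|s|=\Omega$, which has length $\pi\Omega$. On it $|1+s^2/\Omega^2|=2\operatorname{Re}s/\Omega$, and this factor cancels the singularity in Eq. (24). Hence

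$$\left|\int wX\,d\omega\right|\le8\pi\Gamma_R+2\pi\Omega\delta_N^2.$$

Now integrate Eq. (23) against $w$. We have $\int w\,d\omega=4\Omega/3$ and $\Omega\sum_nr_n^2\le\Gamma_R$. Also $\delta_N\to0$, because $\Omega\delta_N^4\le b_Nr_N^2\to0$. The left side of Eq. (21) is therefore at most $(16\pi+32/27)\Gamma_R$. ∎

*Proof of Eq. (13).* We may assume $\Gamma_R<\infty$. By Eq. (18), $D_*\le D(Y_R,h_R)+\frac23|\delta_R|$. The inequality $D^2\le E$, Lemma 3 and Cauchy–Schwarz give

$$\limsup_{N\to\infty}\int wD(Y_R,h_R)\rho_R\,d\omega\le\sqrt{17\pi\Gamma_R}\,\sqrt{T_R/\pi}.$$

Insert this into Eq. (10) and use $4\sqrt{17}<17$. ∎

## V. Equilibration time

### A. Two-sided bound

At moderate times the error is much smaller than $\varepsilon_R$. To see this, let $V$ in Eq. (3) be the single bond $b_R$. Then $\vec y$ is the solution for the finite chain $0\le n\le R-1$, and the first-order term vanishes. The same $\vec y$ and $V$ occur for $C$ and for $C^R$, so

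$$|C(t)-C^R(t)|\le\Delta_R(t):=2b_R^2\int_0^tdt'\int_0^{t-t'}dt''\,|y_{R-1}(t')\,y_{R-1}(t'')|.\tag{25}$$

Finite-time estimates of this kind are familiar from Krylov propagation methods [21,22]. We combine Eq. (25) with Theorem 1 by defining

$$\tau_R^\pm=\sup\bigl\{t\ge0:\ |C^R(t)|\pm\min[\Delta_R(t),\varepsilon_R]>g\bigr\}.\tag{26}$$

Under the hypotheses of Theorem 1, it follows directly that

$$\tau_R^-\le\tau\le\tau_R^+,\qquad\tau_R^-\le\tau_a\le\tau_R^+.\tag{27}$$

The Riemann–Lebesgue lemma and Chebyshev's inequality give $\limsup_{t\to\infty}|C^R(t)|\le b_1^2/\Omega^2$. The upper bound $\tau_R^+$ is therefore finite as soon as $\varepsilon_R+b_1^2/\Omega^2<g$.

### B. Smoothness criterion and rate of convergence

The relevant scale for the roughness is set by $t_n=\sum_{j=1}^n1/b_j$. This may be read as the round-trip time to site $n$ at the local velocity $2b_j$.

**Theorem 2.** *Suppose that $b_n\to\infty$, that $\bar\alpha=\limsup b_n/n$ is finite, and that*

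$$\Lambda:=\limsup_{n\to\infty}b_nt_nr_n<2.\tag{28}$$

*Let $\varepsilon_R$ be the infimum of Eq. (13) over admissible $\Omega$. Then:*

*(i) $\varepsilon_R\to0$. In particular $C^R\to C$ uniformly in time, $C(t)\to0$, and $\tau$ is finite for every $g$.*

*(ii) If the threshold is generic, meaning that $\dot C(\tau)\ne0$ and $|C(t)|<g$ for all $t>\tau$, then*

$$\limsup_{R\to\infty}(\tau_R^+-\tau_R^-)^{1/R}\le\tanh^2(\bar\alpha\tau/2)<1.\tag{29}$$

*Both statements remain true if $\Gamma_R$ in Eq. (13) is replaced by its eventual upper bound $4/t_{R-1}$.*

By Eq. (27), the error $|\tau_a-\tau|$ obeys the same exponential estimate. For sublinear growth, $\bar\alpha=0$ and the convergence is faster than any exponential.

*Proof of (i).* The hypotheses imply $t_n\to\infty$ and $\delta_n^2\le r_n\to0$. Fix $\Omega$, and choose $R_0$ so large that Theorem 1 applies and $b_nt_nr_n\le2$ for $n\ge R_0$. For $R\ge R_0$,

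$$\Gamma_R\le4\sum_{n\ge R}\frac{t_n-t_{n-1}}{t_n^2}\le\frac4{t_{R-1}}.$$

As $n\to\infty$ we have $z\to0$ uniformly for $|s|\le\Omega$. In the proof of Lemma 1 this gives $\partial_\delta f\to-1/2$ and $|\partial_uf|=o(1)|\delta|$, and the arguments of $h_n$ and $k_n$ tend to zero. Thus $d(h_{n+1},k_{n+1})\le[\frac12+o(1)]r_n$.

Apply Eq. (19) with $(R_0,R)$ in place of $(R,N)$, and use $1/(b_nt_n)\le\ln(t_n/t_{n-1})$. Uniformly in the window,

$$\ln(\rho_R/\rho_{R_0})\le[\Lambda/2+o(1)]\ln t_R.$$

Since $T_R\le\pi\max_{|\omega|\le\Omega}\rho_R$, we find

$$T_R\Gamma_R\le4T_R/t_{R-1}\le t_R^{\Lambda/2-1+o(1)}\to0.$$

Hence $\limsup_R\varepsilon_R\le2b_1^2/\Omega^2$. It also follows that $\limsup_{t\to\infty}|C(t)|\le3b_1^2/\Omega^2$. As $\Omega$ was arbitrary, (i) follows. ∎

*Proof of (ii).* We first show that

$$\limsup_{R\to\infty}\Delta_R(t)^{1/R}\le\tanh^2(\bar\alpha t/2).\tag{30}$$

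Take $\alpha'>\bar\alpha$ and $t_*>0$. Choose $n_0\geq0$ such that $b_n+b_{n+1}\le2\alpha'(n+n_0)$ for all $n\geq 0$. Define $\lambda(t)>0$ by $e^{-\lambda}=\tanh[\alpha'(t+t_*)]$, so that $\dot\lambda=-2\alpha'\sinh\lambda$. The weighted amplitudes $\varphi_n=e^{\lambda(n+n_0)}y_n$ of the finite chain satisfy

$$\frac12\frac{d}{dt}\sum_n\varphi_n^2=\dot\lambda\sum_n(n+n_0)\varphi_n^2+2\sinh\lambda\sum_nb_n\varphi_{n-1}\varphi_n\le0,$$

where we used $2\varphi_{n-1}\varphi_n\le\varphi_{n-1}^2+\varphi_n^2$. Therefore $|y_n(t)|\le K\tanh^n[\alpha'(t+t_*)]$, with $K$ independent of $R$. Since $\ln\tanh$ is increasing and concave,

$$\Delta_R(t)\le K^2b_R^2t^2\tanh^{2R-2}[\alpha'(t/2+t_*)].$$

Taking $R$th roots and then letting $\alpha'\downarrow\bar\alpha$ and $t_*\downarrow0$ proves Eq. (30).

For small $\theta>0$, the function $|C|$ decreases at a rate of at least some $c>0$ on $[\tau-\theta,\tau+\theta]$. By (i) and genericity, $\sup_{t\ge\tau+\theta}|C(t)|<g$. The two functions in Eq. (26) differ from $|C|$ by at most $2\min(\Delta_R,\varepsilon_R)$. For large $R$, the bound $\varepsilon_R$ excludes any crossing after $\tau+\theta$. The bound $\Delta_R$ then gives

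$$|\tau_R^\pm-\tau|\le2\Delta_R(\tau+\theta)/c.$$

Use Eq. (30) and let $\theta\to0$. ∎

## VI. Examples

### A. SYK model

The solvable example of Ref. [5] has $b_n^2=\alpha^2n(n+\eta-1)$ and $C(t)=\cosh^{-\eta}(\alpha t)$. Here $\delta_n$ is positive and decreasing, so Eq. (14) gives a uniform error of order $1/R$. Moreover $\Lambda=0$ and every threshold is generic. The right side of Eq. (29) becomes

$$\frac{1-g^{1/\eta}}{1+g^{1/\eta}}.$$

For the values $\eta=2$ and $g=0.03$ of Ref. [5] this is below $0.71$. The error of $\tau_a$ is thus $O(0.71^R)$, although the area converges only as $1/R$.

For the same values and $R=40$, Eq. (14) gives $\varepsilon_R<0.028$, while $b_1^2/b_R^2<0.0013$. Their sum is below $g$. A single finite interval $[\tau_{40}^-,\tau_{40}^+]$ therefore contains the equilibration time of every nondecreasing log-concave continuation of the first 41 coefficients.

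### B. Linear growth with a remainder

Let $b_n=\alpha n+\alpha_0+\beta_n$ with $\limsup|\beta_n|\ln n=\kappa\alpha$. Then $b_nt_n\sim n\ln n$ and $r_n\le[4\kappa+o(1)]/(n\ln n)$, so $\Lambda\le4\kappa$. Theorem 2 applies whenever $\kappa<1/2$.

For the one-dimensional growth law $b_n=\alpha n/\ln n+\alpha_0+\beta_n$ one has $t_n\sim\ln^2n/(2\alpha)$. The same calculation gives the sufficient condition $\limsup|\beta_n|\ln^2n<\alpha$.

To see that the constant in Eq. (28) is optimal, we use the known zero mode of a staggered chain [9,23]. Take $b_n=n+(-1)^n\kappa/\ln n$ for large $n$, so that $\Lambda=4\kappa$. The equation $L\vec\xi=0$ is solved by

$$\xi_{2l+1}=0,\qquad\xi_{2l}=\prod_{j=1}^l\frac{b_{2j-1}}{b_{2j}}.$$

Expanding the logarithm of the product gives

$$\ln\xi_{2l}^2=-\ln l-2\kappa\ln\ln l+O(1).$$

For $\kappa>1/2$ this vector is normalizable, and the time average of $C$ is $\|\vec\xi\|^{-2}>0$. Then $\tau=\infty$ for small $g$. Every $C^R$ has time average zero, so uniform convergence fails as well. The number 2 in Theorem 2 therefore cannot be increased.

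For $0<\kappa<1/2$, Eq. (5) shows that the area measure of Ref. [5] is $A_{2l}=\tilde C^{2l}(0)=1/(b_{2l}\xi_{2l}^2)$. It diverges like $(\ln l)^{2\kappa}$, yet Theorem 2 still applies.

### C. A late echo

We finally show that the square root in Eq. (13) is necessary. Let $b_n=n+(-1)^nq$ for $N<n\le2N$ and $b_n=n$ otherwise, with $q>0$ small and $N$ large. In Eq. (3), take $L_0$ to be the chain $b_n=n$, whose solution is $y_n(t)=\tanh^nt/\cosh t$. Below, $c$, $c'$ and $K$ are positive constants independent of $q$ and $N$.

The first-order term is

$$q\sum_{n=N+1}^{2N}\int_0^t\bigl[y_n(t-t')y_{n-1}(t')+y_{n-1}(t-t')y_n(t')\bigr]dt',$$

and its integrand is nonnegative. Set $t=\ln N$. For $|t'-t/2|\le1$ we have $\cosh t'\le e\sqrt N$ and $1-\tanh t'\le2e^2/N$. Hence $y_n(t')\ge c'/\sqrt N$ for $n\le2N$, and the first-order term is at least $4c'^2q$.

For the remainder we use $\sum_{n\ge N}y_n(t')^2=\tanh^{2N}t'\le\cosh^2(t')/N$ and $y_n(t')\le1/\cosh t'$. These give

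$$\|V\vec y(t')\|\le2q\min\left(\frac{\cosh t'}{\sqrt N},\frac{\sqrt{2N}}{\cosh t'}\right).$$

Splitting the integral at $t'=\frac12\ln N$ shows that $\int_0^\infty\|V\vec y\|\,dt'\le7q$. Thus $|\mathcal R|\le49q^2$. For all sufficiently small $q$ and all large $N$,

$$C(\ln N)\ge\frac1{\cosh(\ln N)}+cq.\tag{31}$$

Now take $1/q\le R<N$ and $\Omega=R$. The perturbed and unperturbed chains have the same $C^R$. We have $r_n=O(n^{-2}+q/N)$ for $N-1\le n\le2N$ and $r_n=O(n^{-2})$ elsewhere, so both chains satisfy $\Gamma_R\le Kq^2$. For the unperturbed chain, Sec. IV C gives $d_*\le0.44$. Passing to the weak limit, $\rho_R$ is at most $e^{0.44}$ times its exact density in the window. Hence $T_R\le e^{0.88}\int_0^\infty\cosh^{-2}t\,dt<3$.

The two chains thus share their first $N$ coefficients and both have $\sqrt{T_R\Gamma_R}=O(q)$, while their correlation functions differ by at least $cq$. No scheme based on the initial coefficients and a bound on $\Gamma_R$ can improve the leading term of Eq. (13) by more than a constant factor in the worst case.

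For $g<cq$, Eq. (31) also gives $\tau\ge\ln N$, with $N$ arbitrarily large. Finitely many coefficients alone therefore cannot bound $\tau$ from above in general, even if the sequence is known to be increasing and eventually exactly linear.

## VII. Conclusion

We have bounded the error of the nested fraction approximation at all times and turned the estimate of Ref. [5] into an interval that contains the equilibration time. Under the criterion (28), the correlation function decays and, for a generic threshold, the interval closes exponentially in the number of Lanczos coefficients. This holds even when the area measure diverges. For the threshold time $\tau$, it proves the link between smooth coefficients and equilibration suggested in Refs. [6,7] and identifies the critical roughness.

The results are conditional on the behavior of the uncomputed coefficients, which we have not established for any nonintegrable spin model. The constant 17 is not optimized, so Eq. (14) is the more practical bound at small $R$ when it applies. The borderline case $\Lambda=2$ remains open.
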